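\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\chiq}{\chi_q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zet}{\mathbb{Z}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Kr}{\mathcal{K}}
\newcommand{\UG}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\dist}{dist}

\title{Cubical coloring --- the exact limit of semidefinite approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cubical chromatic number $\chiq$ measures how well a graph can be fractionally covered by cuts. \v S\'amal approximated it within a factor of $\pi/2$ by semidefinite programming. We prove that every smaller factor is NP-hard to achieve, and we determine the best possible approximation at each value of the parameter. Given $2<s<s'$, telling $\chiq\le s$ from $\chiq\ge s'$ is polynomial if $s'>1+\pi/(2\arcsin\frac1{s-1})$, and NP-hard under Turing reductions if the opposite strict inequality holds. The last statement uses the recent Unique Games Theorem; the optimality of $\pi/2$ does not.

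We also prove \v S\'amal's conjecture that deciding $\chiq\le s$ is NP-complete, for every rational $s>2$. Finally, we extend his evaluation of $\chiq$ on the graphs $Q_{n/k}$ to all $n$ and $k$: the value is Delsarte's linear programming bound.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and have at least one edge. A \emph{cut} consists of all edges with exactly one end in a given set of vertices. Following \v S\'amal~\cite{Samal}, a list of $n$ cuts is an \emph{$n/k$-cover} if each edge lies in $k$ or more of them. The least possible ratio $n/k$ is the \emph{fractional cut-covering number} $x(G)$, and
$$
  \chiq(G)=\frac{2}{2-x(G)}
$$
is the \emph{cubical chromatic number}. The \emph{vector chromatic number}~\cite{KMS} is $\chi_v(G)=1+1/\rho$, where $\rho$ is the largest number such that the vertices can be assigned unit vectors with scalar product at most $-\rho$ on each edge. It can be computed to any fixed precision in polynomial time.

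There are two main theorems in~\cite{Samal}. One concerns the graph $Q_{n/k}$ on $\{0,1\}^n$, where two vectors are adjacent if they differ in at least $k$ places. Using an inequality of Engstr\"om, F\"arnqvist, Jonsson, and Thapper~\cite{EFJT}, it shows that $x(Q_{n/k})$ equals $n/k$ for even $k$ and $k\le n<2k$, and $(n+1)/(k+1)$ for odd $k$ and $k\le n\le 2k$. The other states that $\chi_v\le\chiq\le\frac\pi2\chi_v$. Its proof, by the hyperplane rounding of Goemans and Williamson~\cite{GW}, gives
\begin{equation}\label{eq:sdp}
  \chi_v(G)\le\chiq(G)\le\Phi(\chi_v(G)),\qquad\text{where}\quad
  \Phi(s)=1+\frac{\pi}{2\arcsin\frac1{s-1}}\,.
\end{equation}
The function $\Phi$ is an increasing bijection of $[2,\infty)$, and $\Phi(s)/s\to\pi/2$ as $s\to\infty$. \v S\'amal asked how well $\chiq$ can be approximated in polynomial time. He also conjectured that deciding $\chiq(G)\le s$ is NP-complete for each $s>2$.

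Later work dealt mostly with $x(G)$. Neto and Ben-Ameur~\cite{NB} approximate it within $1/\alpha_{GW}\approx1.139$, where $\alpha_{GW}$ is the Goemans--Williamson constant. Benedetto Proen\c ca, de Carli Silva, Sato, and Tun\c cel~\cite{PCST} extend this to weighted graphs by a duality with MAXCUT. Bach et al.~\cite{Bach} state that the problem is APX-complete and that this worst-case ratio is optimal under the Unique Games Conjecture. That ratio corresponds to a single point of the curve~$\Phi$, namely $s\approx2.45$, where $\Phi(s)/s\approx1.25$.

We show that the whole curve is optimal. Unless $\mathrm P=\mathrm{NP}$,
\begin{center}
\emph{no polynomial-time algorithm improves on~\eqref{eq:sdp} at any $s>2$}
\end{center}
(Theorem~\ref{t:curve}). The proof is a reduction from Unique Games, whose hardness was conjectured by Khot~\cite{Khot} and proved in a recent preprint of OpenAI~\cite{UGT}. For the factor $\pi/2$ we give a separate many-one reduction, which needs only the PCP theorem and parallel repetition (Theorem~\ref{t:pi2}). Before that, we evaluate $\chiq(Q_{n/k})$ for all parameters (Theorem~\ref{t:scale}) and prove the NP-completeness conjecture for rational thresholds (Theorem~\ref{t:npc}).

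The optimal hardness of MAXCUT is known, by Khot, Kindler, Mossel, and O'Donnell~\cite{KKMO} together with~\cite{UGT}, and also by a direct proof~\cite{DirectMC}. Those reductions give, for a satisfiable input, a cut that contains many edges. We need a random cut that is likely to contain \emph{each} edge. This is a much stronger demand, since a tiny subgraph can make $\chiq$ large while hardly changing the maximum cut. Our main tool (Theorem~\ref{t:uniform}) passes from the first guarantee to the second.

\section{Basic properties}

It is convenient to describe a cut by a function $f:V(G)\to\{\pm1\}$. Let $r(G)$ be the largest $\rho$ for which some random function $f$ satisfies $\Exp f(u)f(v)\le-\rho$ on every edge~$uv$.

\begin{observation}\label{o:r}
We have $x(G)=2/(1+r(G))$ and $\chiq(G)=1+1/r(G)$.
\end{observation}

\begin{proof}
The condition on $f$ says that each edge is cut with probability at least $(1+\rho)/2$. Maximizing this probability is a linear program, so it has a rational optimal solution. Such a solution is the uniform distribution on the cuts of an $n/k$-cover with $k/n=(1+\rho)/2$, and conversely every cover gives a distribution.
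\end{proof}

\begin{observation}\label{o:dual}
Let $(u,v)$ be a random pair of vertices that is an edge of~$G$ with probability at least $1-q$. If $\Exp f(u)f(v)\ge-a$ for every $f:V(G)\to\{\pm1\}$, then $r(G)\le a+2q$.
\end{observation}

\begin{proof}
Averaging over an optimal random $f$ gives $-a\le-(1-q)r(G)+q$, and $r(G)\le1$.
\end{proof}

We write $[n]=\{1,\dots,n\}$. For $S\subseteq[n]$, the character $\psi_S$ of $\zet_2^n$ is $\psi_S(y)=(-1)^{\sum_{i\in S}y_i}$.

\section{Measuring the whole scale}

In this section we remove the restriction $n\le 2k$. The argument is short and uses only standard Fourier analysis. The Krawtchouk polynomials are given by $\Kr_j(i)=\sum_{|S|=j}\psi_S(y)$, where $y$ has weight~$i$. Delsarte's bound~\cite{Delsarte} for binary codes of length $n$ and distance $k$ is
$$
 \LP(n,k)=\min\Bigl\{F(0)\Bigm| F=1+\sum_{j=1}^n c_j\Kr_j,\ c_j\ge0,\ F(i)\le0\text{ for }k\le i\le n\Bigr\}.
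$$

\begin{theorem}\label{t:scale}
Every Cayley graph $G$ on $\zet_2^n$ has $\chiq(G)=\chi_v(G)$. For all $1\le k\le n$ we have $\chiq(Q_{n/k})=\LP(n,k)$.
\end{theorem}

\begin{proof}
Let $w(y)$ be unit vectors with scalar product at most $-\rho$ on the edges. Write $w=\sum_S\hat w(S)\psi_S$. The numbers $p_S=|\hat w(S)|^2$ sum to~$1$, and
$$
  \Exp_y\langle w(y),w(y+z)\rangle=\sum_Sp_S\psi_S(z).
$$
If $z$ is a generator of~$G$, the left side is at most $-\rho$. The right side is the expectation of $\psi_S(y)\psi_S(y+z)$, for any~$y$, when $S$ has distribution~$p$. Hence $r(G)\ge\rho$, and $\chiq(G)=\chi_v(G)$ by~\eqref{eq:sdp}.

Thus an optimal random cut may be taken to be a random character. For $Q_{n/k}$ we may discard the constant character and average over permutations of coordinates. So $r(Q_{n/k})$ is the largest $\rho$ such that some probability vector $(p_1,\dots,p_n)$ satisfies $\sum_jp_j\Kr_j(i)/\Kr_j(0)\le-\rho$ for all $i\ge k$. The substitution $c_j=p_j/(\rho\Kr_j(0))$ turns this into Delsarte's program, with $F(0)=1+1/\rho$.
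\end{proof}

Assump\c c\~ao and Coutinho~\cite{AC} have computed the semidefinite bound for single relations of association schemes; Theorem~\ref{t:scale} shows that in the binary Hamming scheme this bound is attained. Salmon~\cite{Salmon} has recently found the exponential growth rate of $\LP(n,\lceil\delta n\rceil)$ for every $0<\delta<1/2$, and this is now also the growth rate of $\chiq(Q_{n/\lceil\delta n\rceil})$. For example, $\delta=\frac12-\frac1\pi$ gives $2^{n/2+o(n)}$.

\section{Complexity of exact values}

In this section we use a subgraph of $Q_{n/k}$ as a gadget to prove the conjecture from~\cite{Samal}.

\begin{theorem}\label{t:npc}
For every rational $s>2$, deciding whether $\chiq(G)\le s$ is NP-complete.
\end{theorem}

For even $k$, let $H_{n,k}$ be the graph on the even-weight vectors of $\{0,1\}^n$ in which vectors at distance exactly $k$ are adjacent. Much more precise facts about its spectrum are known~\cite{BCIM}, but the following is enough for us.

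\begin{lemma}\label{l:gadget}
Fix a rational $\rho\in(0,1)$. Let $n$ be large enough and such that $k=(1+\rho)n/2$ is an even integer. For every $f:V(H_{n,k})\to\{\pm1\}$, the average of $f(y)f(z)$ over the edges $yz$ is at least $-\rho$. Equality holds only if $f=\pm\psi_{\{i\}}$ for some~$i$.
\end{lemma}

\begin{proof}
On even-weight vectors, two characters $\psi_S$ coincide exactly when their sets are equal or complementary. So we may assume $j=|S|\le n/2$. The normalized eigenvalue of $\psi_S$ is $\lambda_j=\Exp(-1)^{|S\cap T|}$, where $T$ is a uniformly random $k$-set. We have $\lambda_0=1$ and $\lambda_1=-\rho$. For each fixed $j\ge2$ we have $\lambda_j\to(-\rho)^j>-\rho$ as $n\to\infty$.

Choose $j_0$ with $((1+\rho^2)/2)^{j_0}<\rho$. If $j\ge j_0$, fix $j_0$ disjoint pairs, each with exactly one element in~$S$. Exchanging the elements of the first pair split by $T$ is a sign-reversing involution. Hence $|\lambda_j|$ is at most the probability that $T$ splits none of the pairs. This probability does not depend on~$j$, and it tends to $((1+\rho^2)/2)^{j_0}$.

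So for large $n$ the least eigenvalue is $-\rho$, and equality forces $f=\sum_ia_i\psi_{\{i\}}$. For $n>4$ the characters $\psi_{\{i,j\}}$ are distinct and nonconstant. Thus $f^2=1$ gives $a_ia_j=0$ whenever $i\ne j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:npc}]
By Carath\'eodory's theorem some optimal random cut takes at most $|E(G)|+1$ values. Guessing these and solving a linear program shows that the problem is in NP.

We reduce from 3-colorability of a graph $F$ without isolated vertices. Put $\rho=1/(s-1)$ and fix $n=6t$ as in Lemma~\ref{l:gadget}. Index the coordinates by triples $(i,j,c)$ with distinct $i,j\in[3]$ and $c\in[t]$. Orient $F$, and take a copy $H_{uv}$ of $H_{n,k}$ for each arc~$uv$. In this copy we name seven vertices:
\begin{itemize}
\item the zero vector is named $o$;
\item the indicator vector of the triples with first entry $i$ is named $(u,i)$;
\item the indicator vector of the triples with second entry $j$ is named $(v,j)$.
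\end{itemize}
These vectors are distinct and have even weight. Let $G$ be obtained from all the copies by identifying vertices with the same name.

Suppose $\varphi$ is a 3-coloring of~$F$. Permute its colors at random and choose $c\in[t]$ at random. On $H_{uv}$ let $f$ be the character of the coordinate $(\varphi(u),\varphi(v),c)$. These definitions agree on identified vertices. In each copy the chosen coordinate is uniform, so every edge has expected product $1-2k/n=-\rho$. Hence $\chiq(G)\le s$.

Conversely, suppose $r(G)\ge\rho$ and take any $f$ in the support of an optimal distribution. We may assume $f(o)=1$. Equality must hold in Lemma~\ref{l:gadget} in every copy, so on $H_{uv}$ the function $f$ is the character of some coordinate $(i,j,c)$. Therefore each vertex $u$ of $F$ has exactly one color $i$ with $f(u,i)=-1$, and adjacent vertices have different colors.
\end{proof}

\section{The factor $\pi/2$}

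In this section we show that the approximation factor from~\cite{Samal} is the best possible.

\begin{theorem}\label{t:pi2}
For every $1<\alpha<\pi/2$ there is an $s$ such that it is NP-hard, under many-one reductions, to distinguish $\chiq(G)\le s$ from $\chiq(G)\ge\alpha s$.
\end{theorem}

The constant comes from the fact that a linear form with small coefficients is nearly Gaussian. Khot and O'Donnell~\cite{KO} used this for MAXCUT, assuming the Unique Games Conjecture. Bri\"et, Regev, and Saket~\cite{BRS} proved NP-hardness of the positive semidefinite Grothendieck problem by projecting onto the space of consistent labelings. We follow their idea, but replace the projection by a tensor power of a local operator. This gives the pair-by-pair guarantee~(3) below.

We use two known results. By the PCP theorem in the form given by Feige~\cite{Feige}, there are $c_0>0$ and a polynomial-time reduction from 3SAT to formulas with three distinct variables per clause and five clauses per variable, with the following property. Satisfiable formulas stay satisfiable, while for the others every assignment violates at least a $3c_0$ fraction of the clauses. By Raz's theorem~\cite{Raz}, if a two-prover game has value at most $1-c$ and answer sets of size at most~$7$, then its $N$-fold parallel repetition has value at most $\theta^N$, where $\theta=\theta(c)<1$.

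\begin{lemma}\label{l:form}
For every $\delta>0$ there are an integer $R$ and a polynomial-time algorithm that turns a 3SAT formula into the following data: a set $W$; label sets $\Lambda_w$ of size at most $R$, for $w\in W$; a symmetric distribution on pairs $(w,w')\in W^2$; and, for each pair in its support, a $\Lambda_w\times\Lambda_{w'}$ matrix $A_{ww'}=A_{w'w}^T$ with entries in $[-1,1]$. Moreover:
\begin{enumerate}
\item[(1)] $\Exp\,\beta(w)\beta(w')\ge0$ for every $\beta:W\to\R$.
\item[(2)] $0\le\Exp\,a_w^TA_{ww'}a_{w'}\le\Exp|a_w|^2$ for all vectors $a_w\in\R^{\Lambda_w}$.
\item[(3)] If the formula is satisfiable, some labeling $\sigma$ has $A_{ww'}(\sigma(w),\sigma(w'))=1$ for every pair in the support.
\item[(4)] Otherwise $\Exp|A_{ww'}(\sigma(w),\sigma'(w'))|\le\delta$ for any two labelings $\sigma,\sigma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Feige's reduction, and first let $W$ consist of the clauses and the variables. The labels of a clause are its seven satisfying assignments, and the labels of a variable are its two values. Choose a uniformly random clause $u$ and a uniformly random variable $v$ in it. The pair $(w,w')$ is $(u,v)$ or $(v,u)$ with probability $1/16$ each, and $(u,u)$ or $(v,v)$ with probability $7/16$ each. This is a lazy random walk, so (1) holds.

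Let $A_{vu}=\Pi_{vu}$ be the $2\times7$ zero-one matrix recording which labels are consistent. Let $B_v=I$, let $B_u$ be the average of $\Pi_{vu}^T\Pi_{vu}$ over the three variables of~$u$, and put $A_{ww}=(8I-B_w)/7$. The diagonal entries of $A_{ww}$ equal~$1$ and the others lie in $[-1/7,0]$, so (3) holds. Expanding the square shows that
$$
 \Exp\,a_w^TA_{ww'}a_{w'}=\Exp|a_w|^2-\tfrac1{16}\,\Exp|\Pi_{vu}a_u-a_v|^2 .
$$
As $\|\Pi_{vu}\|\le2$, we have $\Exp|\Pi_{vu}a_u-a_v|^2\le8\,\Exp(|a_u|^2+|a_v|^2)=16\,\Exp|a_w|^2$. This gives~(2).

Now pass to the $N$-th power: use $W^N$, product label sets, the product distribution, and tensor products of the matrices. Property~(3) is clearly preserved. Properties (1) and (2) say that certain self-adjoint operators have spectrum in $[0,1]$, and this too is preserved by tensor powers.

For (4), consider the game with questions $(w,w')$ that the provers win if $w=w'$ or if their labels are consistent. For an unsatisfiable formula its value is at most $1-c_0/8$. An entry of the tensor product vanishes unless the provers win in all $N$ coordinates. So (4) follows from Raz's theorem, for a suitable constant~$N$.
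\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pi2}]
Fix a small rational $\eps>0$. By the central limit theorem there is a $\tau>0$, with $1/\tau$ an integer, such that for independent uniform signs $y_i$
\begin{equation}\label{eq:clt}
 \Exp\Bigl|\sum_ia_iy_i\Bigr|\le\bigl(\sqrt{2/\pi}+\eps\bigr)|a|
 \qquad\text{whenever $|a|\ge\tfrac12$ and $\max_i|a_i|\le\tau$.}
\end{equation}
Apply Lemma~\ref{l:form} with $\delta=\eps^2\tau^4$. Put $\gamma=\eps/R^2$, and fix $n$ so that $2R^2\exp(-n\eps^2\gamma^2/2)\le\eps\gamma$.

The vertices of $G$ are the pairs $(w,y)$ with $w\in W$ and $y\in\{\pm1\}^{\Lambda_w\times[n]}$. We join $(w,y)$ to $(w',z)$ if $(w,w')$ is in the support and
$$
 \Bigl|\frac1n\sum_{c=1}^ny_{ic}z_{jc}+\gamma A_{ww'}(i,j)\Bigr|\le\eps\gamma
 \qquad\text{for all $i\in\Lambda_w$, $j\in\Lambda_{w'}$.}
$$
Taking $i=j$ shows that there are no loops. As $R$ and $n$ are constants, $G$ is constructed in polynomial time.

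If the formula is satisfiable, put $f(w,y)=y_{\sigma(w),c}$ for a random $c\in[n]$. By~(3) this shows $r(G)\ge(1-\eps)\gamma$.

Suppose the formula is not satisfiable. Choose a random pair $(w,w')$. Then, independently for each $c$, choose the $c$-th columns $y^c$ and $z^c$ with density $1-\gamma(y^c)^TA_{ww'}z^c$ with respect to the uniform distribution. This density is nonnegative, since $\gamma R^2\le1$, and it gives $\Exp\,y_{ic}z_{jc}=-\gamma A_{ww'}(i,j)$. By Hoeffding's inequality, $(w,y)(w',z)$ is an edge with probability at least $1-\eps\gamma$.

Let $f:V(G)\to\{\pm1\}$. For $C\subseteq[n]$, let $a_w^C$ be the vector of Fourier coefficients of $f(w,\cdot)$ at the monomials that contain one variable from each column in $C$ and no other variable. Independence of the columns gives
$$
 \Exp f(w,y)f(w',z)=\sum_{C\subseteq[n]}(-\gamma)^{|C|}\,\Exp\,(a_w^C)^TA_{ww'}^{\otimes|C|}a_{w'}^C .
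$$
The term $C=\emptyset$ is nonnegative by~(1). Since $\|A_{ww'}\|\le R$, Parseval's identity and the Cauchy--Schwarz inequality bound the total of the terms with $|C|\ge2$ by $(\gamma R)^2=\eps\gamma$ in absolute value. The terms with $|C|=1$ sum to $-\gamma Q(a)$, where $a_w\in\R^{\Lambda_w\times[n]}$ is the vector of all linear coefficients of $f(w,\cdot)$ and
$$
  Q(a)=\sum_{c=1}^n\Exp\,(a_w^{\{c\}})^TA_{ww'}a_{w'}^{\{c\}} .
$$
By~(2), $\sqrt Q$ is a seminorm and $Q(a)\le\Exp|a_w|^2$.

Write $a=a'+a''$, where $a'$ keeps the entries of absolute value more than~$\tau$. Each $a'_w$ has at most $\tau^{-2}$ nonzero entries, each at most $1$ in absolute value. So $Q(a')$ is bounded by a sum of $\tau^{-4}$ expressions of the form in~(4), and $Q(a')\le\eps^2$. Next, for uniform $y$ we have
$$
 |a''_w|^2=\Exp_y\bigl[f(w,y)\langle a''_w,y\rangle\bigr]\le\Exp_y|\langle a''_w,y\rangle| ,
$$
so $|a''_w|\le\sqrt{2/\pi}+\eps$ by~\eqref{eq:clt}. Hence $Q(a)\le(\sqrt{2/\pi}+2\eps)^2$, and Observation~\ref{o:dual} yields
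$$
  r(G)\le\bigl((\sqrt{2/\pi}+2\eps)^2+3\eps\bigr)\gamma .
$$
As $\eps\to0$ we have $\gamma\to0$, so the ratio of the two resulting bounds on $\chiq=1+1/r$ tends to~$\pi/2$.
\end{proof}

\section{From one cut to a cover}

The previous reduction starts from a constraint system that can be satisfied completely. A hard instance of Unique Games always has some violated constraints, and we do not know where they are. In this section we show how to cover the edges they spoil.

A \emph{chain} on a finite set $\Omega$ is a symmetric stochastic matrix with rational entries. We use the scalar product $\langle f,g\rangle=\Exp_\omega f(\omega)g(\omega)$ and the operator norm. We write $J$ for the chain with all entries equal, and $A_G$ for the adjacency matrix of a regular graph $G$ divided by its degree. Put
$$
  \nu(K)=\max\{-\langle f,Kf\rangle\mid f:\Omega\to[-1,1]\}.
$$
Clearly $|\nu(K)-\nu(K')|\le\|K-K'\|$ and $\nu(K\otimes J)=\nu(K)$. Also $r(G)\le\nu(A_G)$, by Observation~\ref{o:dual}.

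\begin{theorem}\label{t:uniform}
For every rational $0<\eps\le1/2$ there are integers $m$, $d$ and a deterministic polynomial-time algorithm that, given a chain $K$ on $\Omega$, outputs a nonempty list of $d$-regular graphs $G$ of girth $\Omega(\log|V(G)|)$ such that
\begin{enumerate}
\item[(a)] every $G$ on the list has $r(G)\le\nu(K^{\otimes m})+2\eps$;
\item[(b)] for every $f:\Omega\to\{\pm1\}$, some $G$ on the list has $r(G)\ge-\langle f,Kf\rangle-6\eps$.
\end{enumerate}
\end{theorem}

The graphs will be sparse models of $K^{\otimes m}$. Applying $f$ to a random coordinate works for almost all their edges. The exceptional edges will be so scattered that their neighborhood is a forest, and there we can use a proper 2-coloring instead.

We first make the chain sparse and rapidly mixing, using the zig-zag product of Reingold, Vadhan, and Wigderson~\cite{RVW}.

\begin{lemma}\label{l:zigzag}
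For rational $0<\eps\le1/2$ and $m\ge1$ there is a power of two $D$ with the following property. Given a chain $K$ on $\Omega$, one can find in polynomial time a chain $P$ on a set $\Omega\times\Sigma$, written as the average of $D$ permutation matrices, such that
$$
 \|P-J\|\le1-\eps,\qquad \nu(P^{\otimes m})\le\nu(K^{\otimes m})+\eps,\qquad
 \langle f,Pf\rangle\le\langle f,Kf\rangle+3\eps
$$
for every $f:\Omega\to\{\pm1\}$, viewed also as a function on $\Omega\times\Sigma$.
\end{lemma}

\begin{proof}
Let $N=(1-\eps)I+\eps J$ and $K_1=NKN=J+(1-\eps)^2(K-J)$. Then $\|K_1-J\|\le(1-\eps)^2$ and $\|K_1-K\|\le2\eps$. As $N^{\otimes m}$ maps $[-1,1]$-valued functions to such functions, $\nu(K_1^{\otimes m})\le\nu(K^{\otimes m})$.

Put $\lambda=\eps/(6m)$ and take the least square $\Delta\ge2|\Omega|/\lambda$. Round the off-diagonal entries of $K_1$ down to multiples of $1/\Delta$ and adjust the diagonal, to get a chain $K_2$ with $\|K_2-K_1\|\le\lambda$. It describes a $\Delta$-regular multigraph, where loops count once. Let $\Sigma=[\Delta]$ number the edges at each vertex, and let $T$ be the involution of $\Omega\times\Sigma$ exchanging the two ends of each edge. Then $(I\otimes J)T(I\otimes J)=K_2\otimes J$.

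A fixed power of the 8-regular Margulis--Gabber--Galil expander~\cite[Section~8]{HLW} is a chain $X$ on $\Sigma$ with $\|X-J\|\le\lambda$. Put $P=(I\otimes X)T(I\otimes X)$. The entries of $P$ are multiples of $1/D$ for a constant power of two~$D$, so K\H onig's theorem splits $DP$ into permutation matrices. Finally, $\|P-K_1\otimes J\|\le3\lambda=\eps/(2m)$, and the $m$-th tensor powers differ by at most $m$ times as much. The three inequalities follow.
\end{proof}

We need two more known constructions. Let $d-1$ be a fixed prime congruent to $1$ modulo~$4$. Lubotzky, Phillips, and Sarnak~\cite{LPS} construct in polynomial time, for any given $n_0$, a $d$-regular graph $Y$ with $n=\Theta(n_0)$ vertices, $n\ge n_0$, girth at least $\frac23\log_dn$, and $\|A_Y-J\|\le2/\sqrt d$. Naor and Naor~\cite{NN} construct, in time polynomial in $M$, $2^q$ and $1/\xi$, a list of $M$-bit strings such that any $q$ bits of a random member are within total variation distance $\xi$ of uniform. Combining such lists with the trace method, as we do in Claim~1, goes back to work on explicit expanders~\cite{BL,MOP}. The estimate in Claim~2 is a variant of the Chernoff bound for expander walks~\cite{Healy}.

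\begin{proof}[Proof of Theorem~\ref{t:uniform}]
Choose $d$ as above with $64d^{-1/4}+2d^{-1/2}\le\eps$. Choose $t$ with $(1-\eps)^t\le\eps^2/48$, and put
$$
  L=\lceil1/\eps\rceil,\qquad b=2L+2t,\qquad m=\lceil44\,b\,\eps^{-2}\ln d\rceil .
$$
Apply Lemma~\ref{l:zigzag}, and write $\Gamma=\Omega\times\Sigma$. Take the graph $Y$ with $n\ge|\Gamma|^m$ vertices, where $n$ is polynomially bounded and larger than a suitable constant depending on~$\eps$. Put
$$
  g=\lfloor\tfrac23\log_dn\rfloor,\qquad \ell=\lceil4\log_dn\rceil,\qquad \xi=d^{-3\ell}.
$$

Orient $Y$ arbitrarily. A \emph{label} of an arc $e$ is an $m$-tuple of indices from $[D]$. It selects $m$ of the permutations that make up $P$, and so a permutation $\pi_e$ of $\Gamma^m$ acting coordinatewise. A labeling of all arcs defines a graph $G$ on $V(Y)\times\Gamma^m$: for each arc $e=yy'$ and each $\omega\in\Gamma^m$ we join $(y,\omega)$ to $(y',\pi_e(\omega))$. This is a covering graph of~$Y$. So it is $d$-regular, has girth at least~$g$, and has at most $n^2$ vertices.

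By~\cite{NN} we can construct a polynomially long list of labelings in which any $2\ell$ labels are within distance $\xi$ of uniform, because they consist of $O(\log n)$ bits. For each labeling on the list we compute $Z=A_G-A_Y\otimes P^{\otimes m}$, and we output $G$ if
\begin{equation}\label{eq:test}
  \tr Z^{2\ell}\le(64d^{-1/4})^{2\ell}.
\end{equation}
For such a graph $\|Z\|\le64d^{-1/4}$, hence $\|A_G-J\otimes P^{\otimes m}\|\le\eps$. This proves~(a). For~(b) we consider a random labeling from the list.

\paragraph{Claim 1.} Inequality~\eqref{eq:test} holds with probability at least $3/4$.

\medskip
View $Z$ as a block matrix indexed by $V(Y)$. Its trace $\tr Z^{2\ell}$ is a sum over the closed walks of length $2\ell$ in~$Y$, and each term is at most $n(2/d)^{2\ell}$ in absolute value. Suppose first that the labels are independent and uniform. Then the blocks of different edges are independent and have mean zero, so a walk that uses some edge exactly once contributes nothing to the expectation.

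Any other walk uses at most $\ell$ distinct edges. In the subgraph they form, delete leaves as long as possible, and call the result the \emph{core}; if the subgraph is a tree, the core is a single vertex. From a vertex of degree $\Delta$ in the core we can grow $\Delta$ edge-disjoint paths of length $\lfloor(g-1)/2\rfloor$, by the girth condition. As $\ell/g\to6$, this gives $\Delta\le13$ for large~$n$.

Shift the walk cyclically so that it starts in the core. Each step is then of one of four kinds:
\begin{enumerate}
\item[(i)] a step away from the core (at most $d$ choices);
\item[(ii)] a step back towards the core (determined by the earlier steps);
\item[(iii)] the first use of a core edge (at most $d$ choices);
\item[(iv)] a repeated use of a core edge (at most $13$ choices).
\end{enumerate}
Kinds (i) and (ii) occur equally often, and (iv) occurs at least as often as (iii). So at most $\ell$ steps are of kind (i) or (iii), and the number of these walks is at most $2\ell\,n\,16^{2\ell}d^\ell$. Using $n^2\le d^{\ell/2}$ we get
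$$
  \Exp\tr Z^{2\ell}\le2\ell\,n^2(32/\sqrt d)^{2\ell}\le2\ell\,(32d^{-1/4})^{2\ell}.
$$
There are at most $nd^{2\ell}$ terms in all, and each depends on at most $2\ell$ labels. Passing to our list of labelings therefore changes the expectation by at most $2\xi n^24^\ell\le(32d^{-1/4})^{2\ell}$. By Markov's inequality, \eqref{eq:test} fails with probability at most $(2\ell+1)4^{-\ell}$. This proves Claim~1, and in particular the output is nonempty.

\medskip
Now fix $f:\Omega\to\{\pm1\}$, view it as a function on~$\Gamma$, and put $\mu=\langle f,Pf\rangle$. Call an edge $(y,\omega)(y',\omega')$ of $G$ \emph{bad} if
$$
  \frac1m\sum_{i=1}^mf(\omega_i)f(\omega'_i)>\mu+\eps .
$$
Let $\dist(v)$ be the distance in $G$ from $v$ to the nearest end of a bad edge, and let $W=\{v\mid\dist(v)<L\}$.

\paragraph{Claim 2.} With probability at least $3/4$, the set $W$ induces a forest.

\medskip
Put $k=\lfloor g/(2b)\rfloor$. If $W$ contains a cycle, then it contains a path with $kb$ edges, which we call the \emph{spine}. Divide the spine into $k$ blocks of $b$ edges. From the middle vertex of the $j$-th block there is a path $Q_j$ of length at most $L$ whose last edge is bad. Project the spine and the paths $Q_j$ to~$Y$, and call the resulting $(k+1)$-tuple of paths a \emph{pattern}. A pattern lies in a ball of radius $g/4+L$, so for large $n$ its union is a tree. In this tree the paths $Q_j$ are disjoint, and $Q_j$ meets the spine only within the central $2L$ edges of its block. There are at most $nd^{kb}d^{(L+1)k}\le nd^{2kb}$ patterns. A pattern and a point $\omega\in\Gamma^m$ over its first vertex determine the original paths in~$G$.

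Fix a pattern, and let $\omega$ and all labels be independent and uniform. The $m$ coordinates of the lift of the tree are then independent. Each is a stationary Markov chain indexed by the tree, with transition matrix~$P$. Consider one coordinate, and let $\varphi_j$ be the product of the values of $f$ at the two ends of the last edge of~$Q_j$. Thus $\Exp\varphi_j=\mu$.

Put $\theta=\eps/2$. Let $\zeta_j$ and $\zeta_j'$ be the states at the two ends of the central $2L$ edges of the $j$-th block, and define a matrix $M_j$ by
$$
  M_j(\alpha,\beta)=\Exp\bigl[e^{\theta(\varphi_j-\mu)}\,\mathbf 1_{\zeta'_j=\beta}\bigm|\zeta_j=\alpha\bigr].
$$
Entrywise $0\le M_j\le e^{2\theta}P^{2L}$, so $\|M_j\|\le e^{2\theta}$. By Hoeffding's lemma, $\|JM_jJ\|=\Exp e^{\theta(\varphi_j-\mu)}\le e^{\theta^2/2}$. As $\|P^t-J\|\le\eps^2/48$, we obtain
$$
  \|P^tM_jP^t\|\le e^{\theta^2/2}+2e^{2\theta}\eps^2/48\le e^{\theta^2/2}+\theta^2/2\le e^{\theta^2}.
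$$
By the Markov property,
$$
  \Exp\exp\Bigl(\theta\sum_{j=1}^k(\varphi_j-\mu)\Bigr)
  =\Bigl\langle1,\prod_{j=1}^k(P^tM_jP^t)\,1\Bigr\rangle\le e^{\theta^2k}.
$$
If the last edges of all the $Q_j$ are bad, then the sum of $\varphi_j-\mu$ over all $j$ and all $m$ coordinates exceeds $\eps mk$. The probability of this is at most
$$
  e^{(\theta^2-\theta\eps)mk}=e^{-\eps^2mk/4}\le d^{-11kb}.
$$

For fixed $\omega$ this event depends on at most $kb+kL\le2\ell$ labels. So using our list of labelings adds at most $\xi$ to its probability. Summing over all patterns and all $\omega$, we find that Claim~2 fails with probability at most $n^2d^{2kb}(d^{-11kb}+\xi)$. For large $n$ we have $n^{1/4}\le d^{kb}\le n^{1/2}$, and $\xi\le n^{-12}$. The bound is therefore at most $n^{-1/4}+n^{-9}$, which proves Claim~2.

\medskip
By the two claims, in some output graph $G$ the set $W$ induces a forest. Let $h:W\to\{\pm1\}$ be a proper 2-coloring of it. Choose $i\in[m]$ and $j\in[L]$ uniformly and independently, and for $v=(y,\omega)$ put
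$$
  F(v)=\begin{cases}h(v)&\text{if }\dist(v)<j,\\ f(\omega_i)&\text{otherwise.}\end{cases}
$$
Consider an edge $vv'$. For at most one value of $j$ do its ends fall under different cases. If both fall under the first case, then $F(v)F(v')=-1$. If both fall under the second, then the edge is not bad, and the average of $F(v)F(v')$ over $i$ is at most $\mu+\eps$. Hence
$$
  \Exp F(v)F(v')\le\mu+\eps+2/L\le\langle f,Kf\rangle+6\eps ,
$$
which proves~(b).
\end{proof}

\section{The approximation curve}

We are now ready for the main result.

\begin{theorem}\label{t:curve}
Let $2<s<s'$ be real numbers, and consider the problem of distinguishing $\chiq(G)\le s$ from $\chiq(G)\ge s'$.
\begin{enumerate}
\item If $s'>\Phi(s)$, the problem can be solved in polynomial time.
\item If $s'<\Phi(s)$, it is NP-hard under deterministic Turing reductions, even for regular graphs of bounded degree and logarithmic girth.
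\end{enumerate}
\end{theorem}

A \emph{unique game} $\UG$ is a bipartite graph with edge set~$E$, in which each edge $e$ has a left end $u(e)$, a right end $v(e)$, and a permutation $\pi_e$ of a label set~$[R]$. A labeling $\sigma$ satisfies $e$ if $\sigma(u(e))=\pi_e(\sigma(v(e)))$. The largest fraction of edges that one labeling satisfies is $\val(\UG)$. We use the following two results.

\begin{theorem}[Unique Games Theorem {\cite[Theorem~1.1]{UGT}}]\label{t:ugt}
For each $\delta\in(0,1/2)$ there are an $R$ and a deterministic polynomial-time reduction from 3SAT to unique games with $R$ labels. It gives $\val(\UG)\ge1-\delta$ for satisfiable formulas and $\val(\UG)\le\delta$ for the others.
\end{theorem}

For $g:\{\pm1\}^R\to\R$ put $\Inf_a^{\le k}(g)=\sum_{S\ni a,\,|S|\le k}\hat g(S)^2$. We say $z$ is a \emph{$\rho$-flip} of $y$ if it arises by negating each coordinate of $y$ independently with probability $(1+\rho)/2$.

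\begin{theorem}[Majority is Stablest \cite{MOO}, in the form used in \cite{KKMO}]\label{t:mis}
For $\rho\in(0,1)$ and $\eps>0$ there are $\tau>0$ and $k$, independent of~$R$, such that the following holds. If $g:\{\pm1\}^R\to[-1,1]$ has $\Inf_a^{\le k}(g)\le\tau$ for all~$a$, then $\Exp g(y)g(z)\ge-\frac2\pi\arcsin\rho-\eps$, where $y$ is uniform and $z$ is a $\rho$-flip of~$y$.
\end{theorem}

For rational $\rho$, the test of~\cite{KKMO} can be written as a chain $K_\UG$ on $E\times\{\pm1\}^R$. From a state $(e_0,y_0)$ choose successively, each uniformly at random, edges $e$, $e'$, $e_1$ with
$$
  v(e)=v(e_0),\qquad u(e')=u(e),\qquad v(e_1)=v(e').
$$
Write $y_0=y\circ\pi_e$, let $z$ be a $\rho$-flip of~$y$, and move to $(e_1,z\circ\pi_{e'})$. This matrix is symmetric. The next lemma is the analysis from~\cite{KKMO}; we include the proof because we need it for real-valued functions and irregular games.

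\begin{lemma}\label{l:kkmo}
If $\val(\UG)\ge1-\delta$, then some $\pm1$-valued $f$ has $\langle f,K_\UG f\rangle\le-\rho+4\delta$. For every $\eps>0$ there is a $\delta_0=\delta_0(\rho,\eps)>0$, independent of~$R$, such that $\val(\UG)\le\delta_0$ implies $\nu(K_\UG)\le\frac2\pi\arcsin\rho+2\eps$.
\end{lemma}

\begin{proof}
For the first part take $f(e,y)=y_{\sigma(v(e))}$, where $\sigma$ is an optimal labeling. With probability at least $1-2\delta$ both $e$ and $e'$ are satisfied, and then the expected product is $-\rho$.

For the second, let $f$ be $[-1,1]$-valued. Let $f_v(y)$ be the average of $f(e,y)$ over the edges $e$ at a right vertex~$v$. Let $g_u(y)$ be the average of $f_{v(e)}(y\circ\pi_e)$ over the edges $e$ at a left vertex~$u$. Then $\langle f,K_\UG f\rangle=\Exp g_u(y)g_u(z)$, where $u$ is the left end of a random edge.

Suppose this is less than $-\frac2\pi\arcsin\rho-2\eps$. By Theorem~\ref{t:mis}, with probability at least $\eps$ the vertex $u$ has a label $a_u$ with $\Inf^{\le k}_{a_u}(g_u)>\tau$. Influences are convex and at most~$1$. So for at least a $\tau/2$ fraction of the edges $e$ at such a vertex, the label $\pi_e^{-1}(a_u)$ has influence at least $\tau/2$ in $f_{v(e)}$. Each $f_v$ has at most $2k/\tau$ labels with this much influence. Giving $u$ the label $a_u$, and $v$ a random one of these labels, shows that $\val(\UG)\ge\eps\tau^2/(4k)$. Any smaller positive number serves as~$\delta_0$.
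\end{proof}

To control tensor powers we let a label choose one coordinate of a tuple, a device also used by Raghavendra and Steurer~\cite{RS}.

\begin{lemma}\label{l:power}
For every $\UG$ and $m$ there is a unique game $\UG'$ with $K_{\UG'}=K_\UG^{\otimes m}$ and $\val(\UG')\le m\val(\UG)$.
\end{lemma}

\begin{proof}
The edges of $\UG'$ are the $m$-tuples $(e_1,\dots,e_m)$ of edges of~$\UG$, with ends taken coordinatewise. The labels are the pairs $(i,a)\in[m]\times[R]$, and the permutation is $(i,a)\mapsto(i,\pi_{e_i}(a))$. The first identity is immediate.

Take a labeling of $\UG'$ and an index~$i$. Once the edges $e_j$ with $j\ne i$ are fixed, the second components of the labels form a labeling of~$\UG$. So at most a $\val(\UG)$ fraction of the edges of $\UG'$ are satisfied by labels with first component~$i$. It remains to sum over~$i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:curve}]
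By~\eqref{eq:sdp}, in the two cases we have $\chi_v(G)\le s$ and $\chi_v(G)\ge\Phi^{-1}(s')$, respectively. If $s'>\Phi(s)$, these can be told apart by semidefinite programming.

Suppose $s'<\Phi(s)$, that is, $\frac2\pi\arcsin\frac1{s-1}<\frac1{s'-1}$. Choose rationals $\rho<1$ and $\eps>0$ with
$$
  \rho-10\eps\ge\frac1{s-1}\qquad\text{and}\qquad\frac2\pi\arcsin\rho+4\eps\le\frac1{s'-1}\,.
$$
Take $m$ from Theorem~\ref{t:uniform} and $\delta_0$ from Lemma~\ref{l:kkmo}, and put $\delta=\min\{\eps,\delta_0/m\}$. Given a formula, construct $\UG$ by Theorem~\ref{t:ugt} and apply Theorem~\ref{t:uniform} to~$K_\UG$.

If the formula is satisfiable, then by Lemma~\ref{l:kkmo} some graph $G$ on the list has $r(G)\ge\rho-4\delta-6\eps\ge1/(s-1)$, so $\chiq(G)\le s$. If it is not, then Lemmas~\ref{l:kkmo} and~\ref{l:power} give $\nu(K_\UG^{\otimes m})\le\frac2\pi\arcsin\rho+2\eps$. Then every $G$ on the list has $r(G)\le1/(s'-1)$, so $\chiq(G)\ge s'$.

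Thus, given any algorithm for our problem, the formula is satisfiable exactly when the algorithm answers ``$\chiq\le s$'' for at least one graph on the list.
\end{proof}

In terms of $x=2/(1+r)$, the gap at $\rho=1/(s-1)$ is $(1+\rho)/(1+\frac2\pi\arcsin\rho)$. Its maximum over $\rho$ is $1/\alpha_{GW}$. This gives the statement from~\cite{Bach} in a strong form, which applies to unweighted graphs and to algorithms that output only a number.

\begin{corollary}
Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates $x(G)$ within a constant factor smaller than $1/\alpha_{GW}$.
\end{corollary}

\section{Concluding Remarks}

\paragraph{Irrational thresholds}
By Theorem~\ref{t:curve}, deciding $\chiq(G)\le s$ is NP-hard under Turing reductions for every real $s>2$. Membership in NP cannot hold for all real~$s$. Indeed, the values of $\chiq$ are dense in $[2,\infty)$ by~\cite{Samal}, so different thresholds give uncountably many different problems. Some restriction on $s$ in Theorem~\ref{t:npc} is therefore necessary.

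\paragraph{Many-one reductions}
Part~2 of Theorem~\ref{t:curve} is the only theorem here that depends on the preprint~\cite{UGT}; the reduction from Unique Games itself is unconditional. It asks polynomially many questions. Choosing one labeling of $Y$ at random gives a randomized reduction with a single question, but we do not know how to make this choice deterministically. We also leave open the boundary case $s'=\Phi(s)$.

\begin{question}
Does part~2 of Theorem~\ref{t:curve} hold under deterministic many-one reductions?
\end{question}

\paragraph{Bounded degree}
The degree in Theorem~\ref{t:curve} grows as $s'$ approaches $\Phi(s)$. For a fixed degree one may hope to do better than~\eqref{eq:sdp}.

\begin{question}
What is the best polynomial-time approximation of $\chiq$ on graphs of maximum degree~$d$, and in particular on cubic graphs?
\end{question}

\end{document}
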